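\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{qu}[thm]{\textbf{Question}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Ind}{Ind}
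\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On fields of rationality for general congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shin and Templier proved that automorphic representations whose field of rationality has bounded degree have density zero in families of principal level on classical groups, under a hypothesis at an auxiliary prime. We study congruence subgroups which need not be principal, in groups of every Dynkin type. Our first main result is a power saving. For an arbitrary congruence subgroup we save a factor of order $p$ at each prime $p$ exactly dividing the level, unless the image of the subgroup modulo $p$ contains a maximal unipotent subgroup. The proof lets the Casimir operator act on polynomial functions in characteristic $p$. Our second main result weakens the hypothesis at the auxiliary prime and improves the logarithmic saving, again for arbitrary congruence subgroups. With no hypothesis at any prime, we show that a positive proportion of the family has a large field of rationality.
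\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modular form case}

Fix an even weight and an integer $A\ge1$. Serre \cite[Th.~5]{Ser97} showed that the eigenforms on $\Gamma_0(N)$ whose Hecke eigenvalues generate a field of degree at most $A$ have density zero, as $N\to\infty$ through integers prime to a fixed $p$. He asked whether $p$ can be dispensed with, and whether one can save a power of $N$. Binder \cite{Bin17} answered the first question affirmatively. The second is open. For weight two and prime $N$, Sarnak and Zubrilina \cite{SZ} save $\exp(c(\log N)^\beta)$ for every $\beta<2/(A+2)$. For lower bounds on the largest degree see \cite{Roy00,BPR}.

\subsection{Families of automorphic representations}\label{sub:families}

Let $G$ be a connected reductive group over $\Q$ with center $Z$. Let $A_\infty$ be the neutral component of the real points of the maximal $\Q$-split torus in $Z$. We assume throughout that $G^{\rm ad}$ is $\Q$-simple and that $G(\R)/A_\infty$ has a compact maximal torus. Groups over totally real fields enter by restriction of scalars. The group $G$ need not be classical or quasi-split.

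Fix an embedding $G\subset GL_m$ and put $K=\prod_pK_p=G(\A^\infty)\cap GL_m(\hat\Z)$. Write $K(N)$ and $K_p(p^n)$ for the principal congruence subgroups. Let $G^+\subset G(\A^\infty)$ be the image of $G^{\rm sc}(\A^\infty)$, where $G^{\rm sc}$ is the simply connected cover of $G^{\rm der}$. The \emph{level} $M(U)$ of an open subgroup $U\subset K$ is the least $M\ge1$ with $K(M)\cap G^+\subset U$. We do not assume that $U$ is a product of local subgroups.

Let $\xi$ be an irreducible algebraic representation of $G$ over $\C$. The family $\cF(U)$ is the multi-set of $\xi$-cohomological cuspidal automorphic representations $\pi$, counted with multiplicity $m_{\rm cusp}(\pi)\dim(\pi^\infty)^U$. With $\Q(\pi)$ the field of rationality of $\pi^\infty$, set
$$\cF^{\le A}(U):=\{\pi\in\cF(U):[\Q(\pi):\Q]\le A\}.$$
Suppose that $\xi$ has regular highest weight and is trivial on $Z(\Q)\cap U$. Then $|\cF(U)|\asymp[K:U]$ once $M(U)$ is large (Proposition \ref{p:size}). So the trivial bound in what follows is $[K:U]$.

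The growth theorem of Shin and Templier reads as follows. We omit their optional local conditions.

\begin{thm}[{\cite[Thm 1.7]{ST14}}]\label{t:ST}
Let $G$ be a quasi-split classical group, let $\xi$ have regular highest weight, and let $U_x$ be principal congruence subgroups of levels $n_x\to\infty$. Suppose there is a prime $p$ at which $G$ is unramified such that either {\rm(i)} $p\nmid n_x$ for all large $x$, or {\rm(ii)} $\ord_p(n_x)\to\infty$. Then $|\cF^{\le A}(U_x)|/|\cF(U_x)|\to0$. In case {\rm(i)} one saves a power of $\log|\cF(U_x)|$.
\end{thm}

Their proof uses the endoscopic classification and Galois representations. Binder \cite{Bin19} removed (i) and (ii) for principal congruence subgroups of unitary groups. Siegel modular forms of principal level are treated in \cite{KWY,SS}. Serre's second question takes the following form.

\begin{qu}[{\cite[Question 6.5]{ST14}}]\label{q:power}
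Is $|\cF^{\le A}(U_x)|=O(|\cF(U_x)|^\delta)$ for some $\delta<1$?
\end{qu}

\subsection{Main results}

Our results use neither endoscopy nor Galois representations. For an open subgroup $U\subset K$, let $N(U)$ be the product of the primes $p$ such that
\begin{itemize}
\item $U$ contains $K_p(p)$, and
\item the image of $U$ in $K_p/K_p(p)$ has index divisible by $p$.
\end{itemize}
For large $p$ the second condition says that the image contains no maximal unipotent subgroup of $G(\F_p)$. For a closed $\Q$-subgroup $H\subset G$, put $U_H(N):=K(N)\,(K\cap H(\A^\infty))$.

\begin{thm}\label{t:power}
Fix $A\ge1$ and $\epsilon>0$.
\begin{enumerate}
\item For every open subgroup $U\subset K$,
$$|\cF^{\le A}(U)|\ll\dim\xi\cdot[K:U]\,N(U)^{-1+\epsilon}.$$
\item Suppose that $H\cap G^{\rm der}$ is not a parabolic subgroup of $G^{\rm der}$. Then for every $N\ge1$,
$$|\cF^{\le A}(U_H(N))|\ll_H\dim\xi\cdot[K:U_H(N)]\,N^{-1/6+\epsilon}.$$
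\end{enumerate}
The implied constants do not depend on $\xi$.
\end{thm}

For $\xi$ as in \S\ref{sub:families}, this answers Question \ref{q:power} affirmatively for the groups $U_H(N)$ of (ii), with no condition on $N$. For example $H$ may be trivial, unipotent, the normalizer of a maximal torus, or a symmetric subgroup of $G^{\rm der}$. It also answers the question for any sequence with $N(U_x)\ge[K:U_x]^c$ for some $c>0$.

That ramification can force roots of unity into $\Q(\pi)$ is an old observation; see \cite{Bru95}, \cite[\S3.3]{ST14} and \cite{Bin17,Bin19}. The difficulty for general $U$ is that we cannot decompose $\C[K/U]$ explicitly. We get around this with the following result on finite groups.

\begin{thm}\label{t:finite}
Let $\bG$ be a simply connected semisimple group over $\F_p$, and let $\Delta$ be a subgroup of $\Gamma=\bG(\F_p)$ of index divisible by $p$. For every complex representation $\tau$ of $\Delta$, each isotypic component of $\Ind_\Delta^\Gamma\tau$ has dimension at most $Cp^{-1}[\Gamma:\Delta]\dim\tau$. Here $C$ depends only on the root system.
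\end{thm}

The regular representation of $SL_2(\F_p)$ shows that the exponent of $p$ is optimal. The conclusion fails for the trivial representation of a parabolic subgroup. The nearest earlier result we know is the bound on multiplicities for spherical spaces in \cite{AA19}.

Theorem \ref{t:power} gives nothing for levels of $\Gamma_0$-type. For these we use unramified places. A prime is \emph{good} if it lies outside a certain finite set depending only on the fixed data.

\begin{thm}\label{t:unram}
There is $c>0$ with the following property. Let $U\subset K$ be an open subgroup of level $M\ge2$ which contains $K_p$ for $t\ge1$ good primes $p\le y$. Then, uniformly in $U$, $A$, $t$ and $y$,
$$|\cF^{\le A}(U)|\ll[K:U]\;y^{cA(t+A\log2A)}\,(\log M)^{-t}.$$
\end{thm}

Suppose for instance that $U\supset K_p$ for all but one prime. The choice $y=(\log M)^\beta$ with $\beta=1/(4cA)$ saves $\exp(c'(\log M)^\beta)$. This extends the bound of \cite{SZ} to every $G$, with a smaller exponent $\beta$. The choice $y=(\log\log M)^2$ shows that all but $o([K:U])$ members of $\cF(U)$ satisfy
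$$[\Q(\pi):\Q]\gg\frac{\log\log M}{\log\log\log M}.$$In comparison, \cite[Prop 6.10]{ST14} produces one member of degree $\gg(\log\log M)^{1/2}$.

Our last result concerns arbitrary sequences.

\begin{thm}\label{t:all}
Let $\xi$ have regular highest weight and fix $A\ge1$. Let $U_x\subset K$ be open subgroups such that $M(U_x)\to\infty$ and $\xi$ is trivial on $Z(\Q)\cap U_x$. Then $|\cF^{\le A}(U_x)|/|\cF(U_x)|\to0$ in each of the following cases.
\begin{enumerate}
\item $U_x$ contains $K_p$ for a good prime $p\le(\log M(U_x))^\beta$, which may depend on $x$. Here $\beta=\beta(G,K,\xi,A)>0$.
\item $[K_p:U_x\cap K_p]\to\infty$ for some fixed prime $p$.
\item $N(U_x)\to\infty$.
\end{enumerate}
If $\xi$ is trivial on $Z(\Q)\cap K$, there is $\kappa=\kappa(G,K,\xi,A)>0$ such that, without any of these conditions,
$$\limsup_{x\to\infty}|\cF^{\le A}(U_x)|/|\cF(U_x)|\le1-\kappa.$$
\end{thm}

We do not prove that this limit is always zero, and we obtain no power saving at parahoric level. See \S\ref{sub:conclusion}.

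Here is the idea behind Theorem \ref{t:finite}. The reduction of $\Ind\tau$ modulo $p$ is a quotient of a space of polynomial functions of degree $O(p)$ on $\bG$. By linkage, the functions which account for one isotypic component satisfy a differential equation of bounded order, a polynomial in the Casimir operator. Their orders of vanishing along a non-characteristic hypersurface therefore occupy $O(1)$ classes modulo $p$. Multiplying by powers of an equation of the hypersurface gives $\gg p$ independent copies of them. The hypothesis on $\Delta$ is what makes a $\Delta$-invariant hypersurface of this kind exist.

\subsection{Organization}

Section \ref{s:coh} collects global facts about the families. Section \ref{s:finite} proves Theorem \ref{t:finite} and is independent of the rest. Section \ref{s:local} studies local components with small field of rationality. Section \ref{s:mult} bounds multiplicities of Hecke eigenvalues. The global theorems are deduced in Section \ref{s:growth}.

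\subsection{Notation and convention}

\begin{itemize}
\item Constants may depend on $G$, $K$, $H$ and, unless $\dim\xi$ is displayed, on $\xi$. The letter $c$ denotes a positive constant which may change from line to line.
\item At a good prime, $G$ extends to a reductive group over $\Z_p$ with $K_p=G(\Z_p)$. We enlarge the set of bad primes finitely many times.
\item Haar measures satisfy $\vol(K_p)=1$. Subscripts $S$ and superscripts $S$ denote components at and away from a finite set of primes.
\item $G(\Q_p)^1$ is the common kernel of the $|\chi|_p$, for $\chi$ a $\Q_p$-rational character of $G$. Similarly $G(\R)^1\simeq G(\R)/A_\infty$ is defined using the $\Q$-rational characters.
\item $\Q(\pi_p)$ is generated by the traces of $\Q$-valued test functions. Hence $\Aut(\C/\Q(\pi_p))$ fixes the class of $\pi_p$, and $\Q(\pi_p)\subset\Q(\pi)$.
\item $W$ is the absolute Weyl group.
\item $\cA:=\bigoplus_\pi m_{\rm cusp}(\pi)\,\pi^\infty$, summed over the $\xi$-cohomological cuspidal $\pi$. Thus $|\cF(U)|=\dim\cA^U$.
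\end{itemize}

\section{Cohomological families}\label{s:coh}

\subsection{Multiplicities and integrality}

Let $S_U$ be the locally symmetric space of level $U$. We use two standard facts. Cuspidal cohomology embeds Hecke-equivariantly in the interior cohomology $H^*_!(S_U,\xi)$ \cite{Bor81}. The latter is a Hecke subquotient of the space of square-integrable harmonic forms, which is given by the $\xi$-cohomological discrete spectrum \cite{BG83}.

\begin{lem}\label{l:betti}
For every finite-dimensional smooth representation $\tau$ of an open subgroup $U\subset K$, we have $\dim(\tau\otimes\cA)^U\ll\dim\xi\cdot[K:U]\dim\tau$.
\end{lem}

\begin{proof}
By Frobenius reciprocity we may take $U=K$. Fix a neat open subgroup $K'\subset K$. Then $(\tau\otimes\cA)^{K'}$ embeds in $H^*(S_{K'},\xi\otimes\tau)$, and $S_{K'}$ has the homotopy type of a finite complex \cite{BS73}.
\end{proof}

\begin{lem}\label{l:integral}
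Let $p$ be good, let $e\ge1$, and let $g\in G(\Q_p)$ be such that $p^eg^{\pm1}$ are integral matrices. Let $\pi$ be cuspidal and $\xi$-cohomological with $\pi_p^{K_p}\ne0$, and let $a\in\Q(\pi)$ be the eigenvalue of $K_pgK_p$. Then $p^{ce}a$ is an algebraic integer all of whose conjugates have absolute value at most $p^{c'e}$. The integers $c,c'$ do not depend on $p$, $e$, $g$, $\pi$.
\end{lem}

\begin{proof}
Realize $\xi$ as a summand of $\xi_0\otimes\C$ with $\xi_0$ defined over $\Q$, and fix a $K$-stable lattice in $\xi_0$. It is preserved by $p^{ce}\xi_0(g)^{\pm1}$. So for neat $U=K_pU^p$, the operator $p^{ce}[K_pgK_p]$ preserves a lattice in $H^*_!(S_U,\xi_0)$. This proves integrality. It also shows that the conjugates of $a$ are eigenvalues on discrete automorphic representations. These are unitary up to one of finitely many fixed twists, so the eigenvalues are at most $p^{O(e)}\vol(K_pgK_p)=p^{O(e)}$.
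\end{proof}

\subsection{Fixed points and the size of a family}

We need the following estimate of Finis and Lapid \cite[\S5, Thm 5.3]{FL18}. For $x\in K$ let $\lambda_p(x)$ be the largest $n\le\infty$ such that $\Ad(x_p)\equiv1\bmod p^n$ on some nonzero ideal of $\Lie G^{\rm ad}\otimes\Q_p$, with respect to a fixed global lattice. There are $\epsilon_0,\delta_0>0$ such that for every open $U\subset K$, of level $\prod p^{n_p}$, and every $x\in K$,
\begin{equation}\label{e:FL}
\vol\{k\in K:k^{-1}xk\in U\}\ll\prod_{p:\ \lambda_p(x)<\delta_0n_p}p^{-\epsilon_0n_p}.
\end{equation}
Write $\|\gamma\|$ for the naive height of the pair of matrices $(\gamma,\gamma^{-1})$.

\begin{lem}\label{l:fix}
There is $\delta>0$ such that for fixed $g\in G(\A^\infty)$, every finite set of primes $S$, every open $U\subset K$ containing $K_S$, and every non-central $\gamma\in G(\Q)$,
$$\vol\{k\in K:(gk)^{-1}\gamma gk\in G(\Q_S)U\}\ll\|\gamma\|^cM(U)^{-\delta}.$$
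\end{lem}

\begin{proof}
Let $x$ equal $g^{-1}\gamma g$ away from $S$ and $1$ at $S$. We may assume $x\in K$. Write $G^{\rm ad}=\mathrm{Res}_{F/\Q}G_1$ with $G_1$ absolutely simple. The simple ideals of $\Lie G^{\rm ad}\otimes\Q_p$ correspond to the places of $F$ above $p$, and the $F$-linear map $\Ad(\gamma)-1$ has a nonzero entry of height $\ll\|\gamma\|^c$. Hence $\prod_{p\notin S}p^{\lambda_p(x)}\ll\|\gamma\|^c$. Since $M(U)$ is prime to $S$, the lemma follows from \eqref{e:FL}.
\end{proof}

If $S=\emptyset$ and $\gamma\in gKg^{-1}$, the volume in the lemma is the proportion of points of $K/U$ fixed by $g^{-1}\gamma g$. We denote it by $\fix(\gamma)$. The next proposition is of a familiar kind (compare \cite{FL18b}). We prove it because we need it for all $G$ and all $U$.

\begin{prop}\label{p:size}
Let $\xi$ have regular highest weight. If $\xi$ is trivial on $Z(\Q)\cap U$ and $M(U)$ is large enough, then $|\cF(U)|\asymp[K:U]$.
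\end{prop}

\begin{proof}
The upper bound is Lemma \ref{l:betti}. Since $\xi$ is regular, a discrete $\xi$-cohomological representation is a discrete series at infinity \cite{VZ84}, hence cuspidal \cite{Wal84}. So it suffices to show $\dim H^*_!(S_U,\xi)\gg[K:U]$.

Let $\Gamma=G(\Q)\cap G(\R)^0\cap K$ and $V=\xi\otimes\C[K/U]$. Then $H^*(\Gamma,V)$ is the cohomology of a union of components of $S_U$. Triangulate the Borel--Serre bordification $\Gamma$-equivariantly, so that the stabilizer $\Gamma_\sigma$ of a cell fixes it pointwise. The Euler characteristic of $H^*(\Gamma,V)$ is
$$\sum_{\sigma\bmod\Gamma}\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}\sum_{\gamma\in\Gamma_\sigma}\tr\xi(\gamma)\fix(\gamma)\,[K:U].$$
By Lemma \ref{l:fix} this equals $[K:U]\bigl(|\Gamma\cap Z\cap U|\,\chi(\Gamma)\dim\xi+o(1)\bigr)$ as $M(U)\to\infty$. The orbifold Euler characteristic $\chi(\Gamma)$ is nonzero \cite{Har71}.

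It remains to see that the boundary cohomology has dimension $o([K:U])$. It is built from the groups $H^*(\Gamma\cap P,V)$ for finitely many proper parabolic subgroups $P$. Let $N$ be the unipotent radical of $P$. The Hochschild--Serre spectral sequence gives $\dim H^*(\Gamma\cap P,V)\ll\dim H^*(\Gamma\cap N,V)$. Each orbit of $\Gamma\cap N$ on $K/U$ contributes $H^*(\Lie N,\xi)$ to the right side, by van Est's theorem. Fix $1\ne u\in\Gamma\cap N$. For every integer $T\ge1$ the number of orbits is at most $[K:U]\bigl(1/T+\sum_{0<j<T}\fix(u^j)\bigr)$. We conclude by Lemma \ref{l:fix}.
\end{proof}

\section{Induced representations of finite groups of Lie type}\label{s:finite}

In this section $\bG$ and $\Gamma$ are as in Theorem \ref{t:finite}, $k=\overline\F_p$, and constants depend only on the root system. We may assume that $p$ is large. The Killing form on $\fg=\Lie\bG_k$ is then nondegenerate.

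\subsection{Isotropic conormal spaces}

We begin with a known criterion in characteristic zero.

\begin{lem}\label{l:coisotropic}
Equip the Lie algebra of a connected complex reductive group with the trace form of a representation with finite kernel. If $H$ is a closed subgroup and $\fh^\perp$ is totally isotropic, where $\fh=\Lie H$, then $H$ is parabolic.
\end{lem}

\begin{proof}
We have $\fh^\perp\subset\fh$, so $\fh^\perp$ is an ideal of $\fh$. It is solvable by Cartan's criterion, so it lies in a Borel subalgebra $\fb=\ft\oplus\fn$. Thus $\fh\supset\fb^\perp=\fn$, and $\fh\cap\fb=\ft_0\oplus\fn$ with $\ft_0$ the Lie algebra of a subtorus. The form is positive definite on cocharacters, hence nondegenerate on $\ft_0$. Now $\fh^\perp\subset\ft_0\oplus\fn$ is orthogonal to $\ft_0$. Therefore $\fh^\perp\subset\fn$ and $\fh\supset\fb$.
\end{proof}

\subsection{Linkage}

Let $X$ be the weight lattice, $\rho^\vee$ the half sum of the positive coroots, and $L(\mu)$ the simple $\bG_k$-module of highest weight $\mu$. We recall the following from \cite{Jan03,Hum06}.
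\begin{itemize}
\item The simple $k[\Gamma]$-modules are the $L(\nu)$ with $\nu$ $p$-restricted. The Steinberg module $\mathrm{St}$ is projective over $k[\Gamma]$.
\item If $\mu_0$ is $p$-restricted and $\mu_1$ is dominant, then $L(\mu_0+p\mu_1)\simeq L(\mu_0)\otimes L(\mu_1')$ over $\Gamma$. Here $\mu_1'$ is the image of $\mu_1$ under a diagram automorphism.
\item Call two weights \emph{linked} if they are conjugate under the dot action of $W\ltimes pX$. Every finite-dimensional $\bG_k$-module is the direct sum of its \emph{linkage components}, in each of which the highest weights of the composition factors are linked. A Weyl module has only one component.
\end{itemize}
Write $\mu\approx\nu$ if $\mu$ is at distance $O(1)$ from $W\nu+pX$. This holds for linked weights. For given $\nu$ there are $O(1)$ weights $\mu\approx\nu$ of size $O(p)$. Let $\overline\chi$ denote the reduction modulo $p$ of a complex representation $\chi$.

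\begin{lem}\label{l:linkage}
Let $\chi$ be an irreducible complex representation of $\Gamma$, and let $L(\nu_0)$ be a composition factor of $\overline\chi$. If $\mu$ is dominant of size $O(p)$ and $L(\mu)|_\Gamma$ has a composition factor in common with $\overline\chi$, then $\mu\approx\nu_0$.
\end{lem}

\begin{proof}
We first claim that every composition factor $L(\nu)$ of $L(\mu)|_\Gamma$ satisfies $\nu\approx\mu$, whenever $\mu$ has size $O(p)$. Write $\mu=\mu_0+p\mu_1$ as above, so that $\mu_1=O(1)$. If $\mu_1=0$ there is nothing to prove. Otherwise $L(\nu)$ occurs in $L(\mu')|_\Gamma$ for a $\bG_k$-composition factor $L(\mu')$ of $L(\mu_0)\otimes L(\mu_1')$. The product of the Weyl characters of $\mu_0$ and $\mu_1'$ is a sum of Weyl characters of highest weights $\mu_0+O(1)$. Hence $\mu'\approx\mu$. Moreover $\langle\mu',\rho^\vee\rangle\le\langle\mu,\rho^\vee\rangle-(p-1)/2$. So the process stops after $O(1)$ steps, which proves the claim.

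The module $\mathrm{St}\otimes\mathrm{St}^*\otimes L(\nu_0)$ is projective over $k[\Gamma]$ and maps onto $L(\nu_0)$. The same holds for its linkage component $Q$ belonging to $\nu_0$. So $Q|_\Gamma$ contains the projective cover of $L(\nu_0)$. By Brauer reciprocity, every composition factor $L(\nu)$ of $\overline\chi$ occurs in this cover. The weights of $Q$ have size $O(p)$, so the claim gives $\nu\approx\nu_0$. Applying the claim to $\mu$ finishes the proof.
\end{proof}

\subsection{The Casimir operator}

Embed $\bG$ in $SL_n$ over $\F_p$ by the sum of the fundamental representations. Let $\cO_d\subset k[\bG]$ be the space of polynomials of degree at most $d$ in the matrix entries. We let $\bG$ act on it by left translation and subgroups $\Delta\subset\Gamma$ by right translation.

\begin{lem}\label{l:zero}
If $d=O(p)$, then $\dim(\cO_d\otimes E)^\Delta\ll[\Gamma:\Delta]\dim E$ for every subgroup $\Delta\subset\Gamma$ and every finite-dimensional $k[\Delta]$-module $E$.
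\end{lem}

\begin{proof}
Let $I\subset k[\bG]$ be the ideal of $\Gamma$. Under right translation $k[\bG]/I^e$ is a free $k[\Gamma]$-module of rank at most $e^{\dim\bG}$. So it is enough to find $e=O(1)$ with $\cO_d\cap I^e=0$.

The unipotent radicals of two opposite Borel subgroups over $\F_p$ generate $\bG$. Products of boundedly many exponentials therefore give a dominant map from an affine space of some dimension $s$ to $\bG$, defined over $\F_p$ and of bounded degree. A nonzero element of $\cO_d\cap I^e$ pulls back to a nonzero polynomial of degree $O(p)$ vanishing to order $e$ at every point of $\F_p^s$. Such a polynomial has degree at least $ep$, by the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Hence $e=O(1)$.
\end{proof}

\begin{prop}\label{p:casimir}
Let $V$ be a $\bG_k$-module with matrix coefficients in $\cO_b$. Let $\Delta\subset\Gamma$ stabilize a line $kv\subset V$, and put $\fh=\{x\in\fg:xv\in kv\}$. Suppose that $\fh^\perp$ is not totally isotropic. Then for every complex representation $\tau$ of $\Delta$, each isotypic component of $\Ind_\Delta^\Gamma\tau$ has dimension $\ll_bp^{-1}[\Gamma:\Delta]\dim\tau$.
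\end{prop}

\begin{proof}
Put $d=n^2p$. Restriction of functions maps $\cO_d$ onto $k[\Gamma]$. Since $k[\Gamma]$ is free over $k[\Delta]$, this map has a $\Delta$-equivariant section. So the $\bG_k$-module $Y=(\cO_d\otimes\overline\tau)^\Delta$ maps $\Gamma$-equivariantly onto $\Ind_\Delta^\Gamma\overline\tau$.

Fix an irreducible complex representation $\chi$ of $\Gamma$. Let $Y'$ be the sum of those linkage components of $Y$ whose restriction to $\Gamma$ has a composition factor in common with $\overline\chi$. Comparing composition factors, we see that the $\chi$-isotypic component of $\Ind\tau$ has dimension at most $\dim Y'$. We may assume $Y'\ne0$. By Lemma \ref{l:linkage}, the composition factors of $Y'$ have only $j=O(1)$ distinct highest weights $\mu_1,\dots,\mu_j$.

Let $\Omega$ be the Casimir operator and $a_i$ the scalar by which it acts on the Weyl module of highest weight $\mu_i$. We claim that
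$$D=(\Omega-a_1)\cdots(\Omega-a_j)$$
kills $Y'$. Indeed, let $\mu_1$ be maximal among the $\mu_i$. The $\mu_1$-weight space generates a quotient of a sum of Weyl modules, which is killed by $\Omega-a_1$. The quotient of $Y'$ by this submodule has no factor $L(\mu_1)$, and we conclude by induction.

The covectors $x\mapsto\ell(xv)$, for $\ell\in V^*$ with $\ell(v)=0$, make up $\fh^\perp$. Choose $\ell$ giving a non-isotropic one, and choose $\ell_0\in V^*$ with $\ell_0(v)=1$. Put $q(g)=\ell(gv)$ and $q_0(g)=\ell_0(gv)$. These functions lie in $\cO_b$ and transform by the same character under $\Delta$. The hypersurface $q=0$ is smooth at the identity. Let $\mathcal Z$ be its component through the identity. At the generic point of $\mathcal Z$ the function $q$ is a uniformizer, while $q_0$ and $\langle dq,dq\rangle$ are units.

View a nonzero $f\in Y'$ as a vector-valued function on $\bG$, and write $f=q^ef_1$ with $e=\ord_{\mathcal Z}f$. The operator $D$ has order $2j$, and its symbol is the $j$-th power of the quadratic form. By the Leibniz rule,
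$$0=Df=e(e-1)\cdots(e-2j+1)\,\langle dq,dq\rangle^j\,q^{e-2j}f_1+(\text{terms of order}>e-2j).$$
So $e$ is congruent modulo $p$ to one of $0,\dots,2j-1$. It follows that nonzero elements of different spaces
$$q^{2ji}q_0^{p-2ji}\,Y',\qquad0\le i<\lfloor p/2j\rfloor,$$
have different orders along $\mathcal Z$. The sum of these spaces is therefore direct. It lies in $(\cO_{d+bp}\otimes E)^\Delta$, where $E$ is the twist of $\overline\tau$ by a character independent of $i$. Lemma \ref{l:zero} now gives $\lfloor p/2j\rfloor\dim Y'\ll_b[\Gamma:\Delta]\dim\tau$.
\end{proof}

\subsection{Arbitrary subgroups}

Let $\Delta\subset GL_n(\F_p)$ with $p$ large in terms of $n$. Let $\Delta^+$ be generated by the elements of order $p$, and let $\fa$ be the $\F_p$-span of their logarithms. Nori \cite[Theorems A, B, C]{Nor87} proved that
\begin{itemize}
\item $\exp x\in\Delta$ for every nilpotent $x\in\fa$;
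\item there is a subgroup $\Delta_0\supset\Delta^+$ of index $O_n(1)$ in $\Delta$ with $\Delta_0/\Delta^+$ abelian.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Since $\Ind_\Delta^\Gamma\tau\subset\Ind_{\Delta_0}^\Gamma\tau$, it is enough to treat $\Delta_0$. Let $\fh$ be the set of $x\in\fg$ such that $\mathrm{ad}\,x$ preserves every $\Delta_0$-stable subspace of $\fg$. At most $\dim\fg$ of these subspaces suffice to define $\fh$. Taking the tensor product of their top exterior powers, we see that $\fh$ is the stabilizer of a $\Delta_0$-stable line in $V=(\bigwedge^*\fg)^{\otimes\dim\fg}$. By Proposition \ref{p:casimir}, we need only rule out that $\fh^\perp$ is totally isotropic.

Suppose that it is. For stabilizers of lines in this fixed $V$, Lemma \ref{l:coisotropic} is a first-order statement about an algebraically closed field. It therefore holds in large characteristic, and $\fh$ is the Lie algebra of a parabolic subgroup. Frobenius permutes the $\Delta_0$-stable subspaces, so this subgroup is defined over $\F_p$. Thus $\fh$ contains a Borel subalgebra $\ft\oplus\fn$ defined over $\F_p$.

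Both $\fh$ and $\fa_k=\fa\otimes k$ are $\Delta_0$-stable, and $\fa_k\subset\fh$ because $\mathrm{ad}\log u=\log\Ad u$. So $\fa_k$ is an ideal of $\fh$, and $\Delta^+$ acts trivially on $\fh/\fa_k$. The group $\Delta_0/\Delta^+$ is abelian of order prime to $p$, so $\fh/\fa_k$ is a sum of $\Delta_0$-stable lines. By the definition of $\fh$ these lines are $\fh$-stable. Hence $\fn$, which acts nilpotently, acts by zero on $\fh/\fa_k$. This gives $\fn=[\fn,\ft]\subset\fa_k$. Then $\Delta$ contains the Sylow $p$-subgroup $\exp\fn(\F_p)$ of $\Gamma$, contrary to hypothesis.
\end{proof}

\section{Rationality of local components}\label{s:local}

Fix $A\ge1$. Constants may now depend on $A$, but not on $p$. Let $\cT_p$ be the set of irreducible representations of $K_p$ which occur in some irreducible smooth representation $\pi$ of $G(\Q_p)$ with $[\Q(\pi):\Q]\le A$. For a finite-dimensional smooth representation $\tau$ of $K_p$, let $\theta(\tau)$ be the proportion of its dimension taken up by members of $\cT_p$. Abbreviate $K_p(p^j)$ to $J_j$. Let $H$ be as in Theorem \ref{t:power}.(ii).

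\subsection{Depth zero}

\begin{prop}\label{p:depth-zero}
Let $p$ be good. Let $\Delta'\subset G(\F_p)$ be either a subgroup of index divisible by $p$, or $H(\F_p)$. Then $\theta\bigl(\Ind_{\Delta'}^{G(\F_p)}\tau\bigr)\ll1/p$ for every representation $\tau$ of $\Delta'$.
\end{prop}

\begin{proof}
Put $\Gamma=G^{\rm sc}(\F_p)$. We first show that the members of $\cT_p$ trivial on $J_1$ involve only $O(1)$ irreducible characters of $\Gamma$ in all.

Let $\pi$ be irreducible with $[\Q(\pi):\Q]\le A$ and $\pi^{J_1}\ne0$. Embed $\pi$ in the representation induced from a supercuspidal representation $\sigma$ of a standard Levi subgroup $L$. By \cite[\S6]{MP96}, $\sigma^{L\cap J_1}$ is an irreducible cuspidal representation of $L(\F_p)$. Since $\pi^{J_1}$ embeds in its Harish-Chandra induction, $\pi^{J_1}$ has length at most $|W|$. The image of $\Gamma$ and the center generate a subgroup of bounded index in $G(\F_p)$. So $\pi^{J_1}$ has $O(1)$ constituents as a representation of $\Gamma$. They are permuted by $\Aut(\C/\Q(\pi))$, so their character fields have bounded degree.

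An irreducible character $\chi$ of $\Gamma$ occurs in some Deligne--Lusztig character $R_T^\vartheta$. It determines $\vartheta$ on $T$ up to $|W|$ possibilities, and $R_T^\vartheta$ has at most $|W|$ constituents \cite[6.3, 6.8, 7.7]{DL76}. Thus $[\Q(\vartheta):\Q]\le|W|\,[\Q(\chi):\Q]$. If the right side is bounded then so is the order of $\vartheta$. This leaves $O(1)$ classes of pairs $(T,\vartheta)$, hence $O(1)$ characters $\chi$.

By Mackey's formula, the restriction of $\Ind\tau$ to $\Gamma$ is a sum of representations induced from $G(\F_p)$-conjugates of the preimage $\Delta$ of $\Delta'$. The image of $\Gamma$ is normal in $G(\F_p)$, of index prime to $p$. So in the first case $p$ divides $[\Gamma:\Delta]$, and Theorem \ref{t:finite} applies. In the second case write $H$ as the stabilizer of a line in a representation of $G$ over $\Q$, by Chevalley's theorem. The hypothesis of Proposition \ref{p:casimir} holds for this line and $G^{\rm sc}$ in characteristic zero, by Lemma \ref{l:coisotropic}. It therefore holds modulo every good prime.
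\end{proof}

\subsection{Positive depth}

Let $\fg=\Lie G(\Q_p)$, with the trace form $\langle\,,\rangle$. Put $\Lambda=\fg\cap M_m(\Z_p)$ and let $\Lambda^*$ be the dual lattice. Let $1\le j\le n\le2j$. If $p=2$, assume also $j\ge2$ and $n<2j$. Then $\exp$ identifies $p^j\Lambda$ with $J_j$ and induces an isomorphism $p^j\Lambda/p^n\Lambda\simeq J_j/J_n$. Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$. The characters of $J_j/J_n$ are
$$\psi_X(\exp Y)=\psi(p^{-n}\langle X,Y\rangle),\qquad X\in\Lambda^*/p^{n-j}\Lambda^*.$$

\begin{lem}\label{l:invariant}
Let $P$ be an invariant homogeneous polynomial on $\fg$ of degree $d>0$, with integral coefficients in a basis of $\Lambda^*$. If $\psi_X$ occurs in an irreducible $\pi$ with $[\Q(\pi):\Q]\le A$, then $P(X)\in p^{n-j-c_p}\Z_p$. Here $c_p$ depends only on $p$, $d$, $A$, and vanishes for large $p$.
\end{lem}

\begin{proof}
Let $b\in\Z_p^\times$ be a primitive root modulo $p$ of infinite order. The image of $\Aut(\C/\Q(\pi))$ under the $p$-adic cyclotomic character contains $a=b^{A!}$. So $\psi_{aX}$ also occurs in $\pi$. As $\pi$ is irreducible, there is $g\in G(\Q_p)$ such that $\psi_X(u)=\psi_{aX}(g^{-1}ug)$ on $J_j\cap gJ_jg^{-1}$. By duality of lattices,
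$$X+Y_1=\Ad(g)(aX+Y_2)\qquad\text{for some }Y_1,Y_2\in p^{n-j}\Lambda^*.$$
Hence $P(X)\equiv a^dP(X)\bmod p^{n-j}$. Take $c_p=\ord_p(a^d-1)$.
\end{proof}

\begin{prop}\label{p:deep}
Let $J=J_n(K_p\cap H(\Q_p))$ with $n\ge1$. Then $\theta(\C[K_p/J])\ll p^{-n/6}$.
\end{prop}

\begin{proof}
We may discard finitely many pairs $(p,n)$, and Proposition \ref{p:depth-zero} covers $n=1$. For $n\ge2$ take the least admissible $j$. Then $p^{n-j}\gg p^{n/3}$.

The restriction of $\C[K_p/J]$ to $J_j$ is a sum of $K_p$-conjugates of $\C[J_j/(J\cap J_j)]$. The latter is the sum of the $\psi_X$, each taken once, with $X\in\Lambda^*\cap\fh^\perp$ modulo $p^{n-j}$. By Lemma \ref{l:invariant}, $\theta(\C[K_p/J])$ is at most the proportion of $X\in\Lambda^*\cap\fh^\perp$ with $|\langle X,X\rangle|_p\ll p^{j-n}$.

Since $H$ is not parabolic, Lemma \ref{l:coisotropic} provides a basis of $\fh^\perp$ over $\Q$ whose first vector is not isotropic. It is a basis of $\Lambda^*\cap\fh^\perp$ for good $p$, and spans a commensurable lattice otherwise. Fix all coordinates of $X$ but the first. Then $\langle X,X\rangle$ is a quadratic polynomial in the first coordinate, with a fixed nonzero leading coefficient. That coordinate must lie within $O(p^{(j-n)/2})$ of one of the two roots. So the proportion is $\ll p^{(j-n)/2}\ll p^{-n/6}$.
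\end{proof}

The next lemma is due to Shin and Templier for $GL_n$ \cite[\S3.3]{ST14}. The way of lowering the level in the proof is that of Howe \cite{How77} and Moy--Prasad.

\begin{lem}\label{l:depth}
For each $p$ there is $n_0$ such that every irreducible $\pi$ with $[\Q(\pi):\Q]\le A$ has a nonzero $J_{n_0}$-fixed vector.
\end{lem}

\begin{proof}
The set $\Sigma=\Lambda^*\setminus p\Lambda^*$ is compact. Every nilpotent element can be conjugated into $p\Lambda^*$, by the Jacobson--Morozov theorem. So there are $g_1,\dots,g_s\in G(\Q_p)$ such that the open set $\mathcal N=\bigcup_i\Ad(g_i^{-1})p\Lambda^*$ contains the nilpotent elements of $\Sigma$. The nilpotent cone is the zero set of finitely many polynomials $P$ as in Lemma \ref{l:invariant}. By compactness we can choose $e\ge1$ such that every $X\in\Sigma$ with all $P(X)\in p^{e-c_p}\Z_p$ lies in $\mathcal N$. We also arrange that $\Ad(g_i^{-1})p^{e-1}\Lambda\subset\Lambda$ for all $i$.

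Let $n$ be least with $\pi^{J_n}\ne0$, and suppose $n\ge2e+2$. Put $j=n-e$. Choose an eigenvector $v\in\pi^{J_n}$ of $J_j$, with character $\psi_X$. Then $X\in\Sigma$ by minimality of $n$, so $\Ad(g_i)X\in p\Lambda^*$ for some $i$. Now $g_i^{-1}J_{n-1}g_i$ lies in $J_j$, and $\psi_X$ is trivial on it. Thus $\pi(g_i)v$ is fixed by $J_{n-1}$, a contradiction.
\end{proof}

\section{Multiplicities of Hecke eigenvalues}\label{s:mult}

We use the pre-trace inequality, as in \cite{SX91}. Most of the work goes into controlling the cusps uniformly in $U$.

\begin{prop}\label{p:mult}
There is $\eta>0$ with the following property. Let $U\subset K$ be open of level $M$, and let $S$ be a finite set of primes with $K_S\subset U$. Let $h$ be a compactly supported bi-$K_S$-invariant function on $G(\Q_S)^1$. Suppose that for some positive integer $D\le M^\eta$, the matrices $Dg^{\pm1}$ are integral for all $g$ in the support of $h$. Then
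$$\dim\{\varphi\in\cA^U:h\varphi=\varphi\}\ll[K:U]\,\|h\|_2^2.$$
\end{prop}

\begin{proof}
After a twist by a fixed positive character, trivial on each $G(\Q_p)^1$, our representations lie in $L^2(G(\Q)A_\infty\backslash G(\A))$. There are finitely many possible $\pi_\infty$. Fix one, together with a unit vector $w$ in it which is finite under a maximal compact subgroup, and a function $f_\infty\in C_c^\infty(G(\R)^1)$ fixing $w$. Evaluation at $w$ identifies the corresponding part of our space with a space $E$ of cusp forms. They are fixed by $f_\infty$, and $\|X\varphi\|_2\ll\|\varphi\|_2$ for $X$ in a fixed basis of $\Lie G(\R)^1$. Let $\{\varphi_i\}$ be an orthonormal basis of $E$.

Reduction theory gives a Siegel set $\fS\subset G(\R)^1$ and finitely many $g\in G(\A^\infty)$ such that
$$\dim E\le\sum_g\int_\fS\beta_g(x)\,dx,\qquad\beta_g(x):=\int_K\sum_i|\varphi_i(xgk)|^2dk.$$
Put $\Gamma_g=G(\Q)\cap gKg^{-1}$. For $x\in\fS$ let $a$ be its component in the maximal $\Q$-split torus, so that $a^{-1}x$ is bounded. Let $\hgt(x)$ be the maximum of $1$ and the $\alpha(a)$, for $\alpha$ a simple $\Q$-root. Let $N_\alpha$ be the unipotent radical of the maximal parabolic subgroup attached to $\alpha$. Then
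\begin{equation}\label{e:contract}
\|\Ad(x^{-1})X\|\ll\|X\|/\alpha(a),\qquad X\in\Lie N_\alpha(\R).
\end{equation}
If a test function $f$ acts as the identity on $E$, Bessel's inequality gives
\begin{equation}\label{e:pretrace}
\sum_i|\varphi_i(z)|^2\le\sum_{\gamma\in G(\Q)}(f*f^*)(z^{-1}\gamma z),\qquad z\in G(\A).
\end{equation}
Note that $|f*f^*|\le\|f\|_2^2$. We split $\fS$ into three ranges, using parameters $Y\ge2$ and $T\in\Z_{\ge1}$.

\smallskip
\emph{The range $\hgt(x)>Y$.} Say $\alpha(a)>Y$. For $\varphi\in E$ and $k\in K$, the function $x\mapsto\varphi(xgk)$ is left invariant under the lattice $N_\alpha(\Q)\cap g(K(M)\cap G^+)g^{-1}$. This lattice contains the exponentials of $M$ times a fixed lattice in $\Lie N_\alpha$. So it has a fundamental domain consisting of elements $\exp X$ with $\|X\|\ll M^c$. By cuspidality, $\varphi(\exp(X)xgk)$ has mean zero on this domain. Thus $\varphi(xgk)$ is the mean of
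$$\varphi(xgk)-\varphi(\exp(X)xgk)=-\int_0^1\bigl((\Ad(x^{-1})X)\varphi\bigr)(\exp(sX)xgk)\,ds.$$
Apply Cauchy--Schwarz and \eqref{e:contract}, and integrate over $k$ and $x$. Modulo $\Gamma_g\cap N_\alpha$, each translate $\exp(sX)\fS$ lies in a fixed Siegel set. So this range contributes $\ll M^{2c}Y^{-2}\dim E$. We take $Y$ to be a large constant times $M^c$. The contribution is then at most $\frac12\dim E$ and can be discarded.

\smallskip
\emph{The range $T<\hgt(x)\le Y$.} Use \eqref{e:pretrace} with $f=f_\infty\otimes[K:U]1_U$. It gives
$$\beta_g(x)\ll[K:U]\sum_{\gamma\in B}\fix(\gamma),\qquad B=\{\gamma\in\Gamma_g:x^{-1}\gamma x\in C\},$$
for a fixed compact set $C$. Say $\alpha(a)>T$, and fix $1\ne u\in\Gamma_g\cap N_\alpha$. By \eqref{e:contract}, the sets $u^jB$ with $0\le j<T$ lie in the analogous set $B'$ for a fixed larger compact set. Suppose that $\omega\in K/U$ is fixed by no $u^j$ with $0<j<T$. Then the products $u^j\gamma$, with $\gamma\in B$ fixing $\omega$, are distinct. So at most $|B'|/T$ elements of $B$ fix $\omega$. Averaging over $\omega$ and using Lemma \ref{l:fix}, we get
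$$\sum_{\gamma\in B}\fix(\gamma)\le|B'|\Bigl(\frac1T+\sum_{0<j<T}\fix(u^j)\Bigr)\ll|B'|\,(T^{-1}+T^cM^{-\delta}).$$
Since $\Gamma_g$ is discrete, $|B'|\ll\vol(C'aC')$ for a fixed compact set $C'$. By the Cartan decomposition this is $\ll\delta_{P_0}(a)$, the modulus character of the minimal parabolic subgroup. Haar measure on $\fS$ has density $\asymp\delta_{P_0}(a)^{-1}$ in the variable $a$. So this range contributes
$$\ll[K:U](\log2M)^c(T^{-1}+T^cM^{-\delta}).$$

\smallskip
\emph{The range $\hgt(x)\le T$.} Write $U=K_S\times U^S$ and use \eqref{e:pretrace} with $f=f_\infty\otimes h\otimes[K:U]1_{U^S}$. The central $\gamma$ which contribute lie in the maximal compact subgroup of $Z(\A^\infty)$, and hence in a fixed finite group. The other contributing $\gamma$ satisfy $\|\gamma\|\ll(DT)^c$. So their number is polynomially bounded in $DT$, and Lemma \ref{l:fix} applies to each. This range contributes
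$$\ll[K:U]\,\|h\|_2^2\,(1+(DT)^cM^{-\delta}).$$

\smallskip
Finally, if $E\ne0$ then $\|h\|_1\ge1$. Counting lattices shows that the support of $h$ has volume at most $D^{2m^2}$, so $\|h\|_2^2\ge D^{-2m^2}$. Take $T=\lceil M^{\eta_1}\rceil$ with $\eta_1$ small, and then take $\eta$ small compared to $\eta_1$. Both of the last two contributions are then $\ll[K:U]\|h\|_2^2$.
\end{proof}

\section{Growth of fields of rationality in families}\label{s:growth}

\subsection{Power saving}

\begin{proof}[Proof of Theorem \ref{t:power}]
Let $\C[K/U]^{\le A}$ be the sum of those irreducible constituents of $\C[K/U]$ whose component at every $p$ lies in $\cT_p$. By Lemma \ref{l:betti}, an irreducible representation $\tau$ of $K$ has multiplicity $\ll\dim\xi\dim\tau$ in $\cA$. Frobenius reciprocity therefore gives
$$|\cF^{\le A}(U)|\ll\dim\xi\cdot\dim\C[K/U]^{\le A}.$$

For (i), let $S$ be the set of good primes dividing $N(U)$. For $p\in S$ let $V_p$ be the projection of $U$ to $K_p$. Inducing in stages through $K^S\times\prod_{p\in S}V_p$ writes $\C[K/U]$ as a direct sum of representations
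$$\tau^S\otimes\bigotimes_{p\in S}\Ind_{V_p}^{K_p}\tau_p.$$
Each $\tau_p$ is trivial on $K_p(p)$, since this group is normal in $K$ and lies in $U$. Proposition \ref{p:depth-zero} applies to every factor, so
$$\dim\C[K/U]^{\le A}\le[K:U]\prod_{p\in S}\frac Cp\ll[K:U]\,N(U)^{-1+\epsilon}.$$

For (ii), the group $U_H(N)$ is a product of local subgroups. Proposition \ref{p:deep} gives the factor $\prod_{p^n\|N}Cp^{-n/6}\ll N^{-1/6+\epsilon}$.
\end{proof}

\subsection{Unramified places}

Counting eigenvalues at many primes at once, inside one number field, is the method of \cite{SZ}, which builds on \cite{DK00}.

\begin{proof}[Proof of Theorem \ref{t:unram}]
Let $S$ be the given set of $t$ primes. We first count the possible $\pi_S$ for $\pi\in\cF^{\le A}(U)$. As $p$ varies only finitely many relative root data occur. So the spherical Hecke algebra at $p$ is generated by $O(1)$ double cosets as in Lemma \ref{l:integral}, with $e=O(1)$. Thus $\pi_S$ is determined by $O(t)$ algebraic integers in $\Q(\pi)$ whose conjugates are bounded by an integer $B\le y^c$.

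The field they generate is already generated by at most $\log_2A$ of them. Each has $(2B)^{O(A^2)}$ possibilities, as we see by bounding its minimal polynomial. In a given field of degree at most $A$, two distinct integers with conjugates bounded by $B$ are incongruent modulo $2B+1$. So there are at most $(2B+1)^A$ of them. Altogether there are at most $y^{cA(t+A\log2A)}$ possible $\pi_S$.

Fix one. Let $p\in S$, and let $s$ be the Satake parameter of $\pi_p$. Let $W_p$ be the relative Weyl group. Choose a nonzero cocharacter $\lambda$, of bounded size, of a maximal $\Q_p$-split torus of $G^{\rm der}$. For $j\ge1$ let $h_j$ be the spherical function with Satake transform $m_j=\sum_{w\in W_p}e^{jw\lambda}$. It is supported on elements $g\in G(\Q_p)^1$ with $p^{cj}g^{\pm1}$ integral.

The numbers $e^{jw\lambda}(s)$, $w\in W_p$, have product $1$. By Newton's identities, $|m_{ij}(s)|\gg1$ for some $1\le i\le|W_p|$. Hence
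$$Q:=\sum_{j\le R}|m_j(s)|^2\gg R\qquad\text{for }R\ge|W|.$$
The function $h^{(p)}=Q^{-1}\sum_{j\le R}\overline{m_j(s)}\,h_j$ acts as the identity on $\pi_p^{K_p}$. By Macdonald's formula \cite{Mac71}, the spherical Plancherel measure is at most a constant times Haar measure on the compact dual torus, uniformly in $p$. The $m_j$ are orthogonal for Haar measure and have bounded norm. So $\|h^{(p)}\|_2^2\ll1/Q\ll1/R$.

Take $R=\lfloor\eta\log M/(ct\log y)\rfloor$. If $R<|W|$ then $\log M\ll y^2$, and the theorem follows from Lemma \ref{l:betti}. Otherwise apply Proposition \ref{p:mult} to $h=\bigotimes_{p\in S}h^{(p)}$. The members of $\cF(U)$ with the given $\pi_S$ number
$$\ll[K:U](C/R)^t\le[K:U]\,y^{ct}(\log M)^{-t}.$$
Summing over $\pi_S$ completes the proof.
\end{proof}

\subsection{Arbitrary sequences of levels}

\begin{lem}\label{l:deep-global}
For each $p$ and $A$ there is an integrable function $\Theta$ on $K_p$ such that, for every open $U\subset K$,
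$$|\cF^{\le A}(U)|\ll_{p,A}[K:U]\int_{U\cap K_p}|\Theta|.$$
\end{lem}

\begin{proof}
Let $J=J_{n_0}$ be as in Lemma \ref{l:depth}. The irreducible representations with a $J$-fixed vector lie in finitely many Bernstein components \cite{Ber84}. The restriction to $K_p$ of a parabolically induced representation is unchanged by unramified twists of the inducing data. So there is a representation $\Xi$ of $G(\Q_p)$ of finite length such that all these irreducible representations embed $K_p$-equivariantly in $\Xi$. Its character $\Theta$ is locally integrable \cite{HC99}.

Put $U_p=U\cap K_p$, and let $U'\simeq U/U_p$ be the projection of $U$ to $K^p$. The sum of the $m_{\rm cusp}(\pi)\pi^{p,\infty}$ over the relevant $\pi$ embeds $K^p$-equivariantly in $\cA^J$. By Lemma \ref{l:betti}, applied to $J\times U'$,
$$|\cF^{\le A}(U)|\le\dim(\Xi^{U_p}\otimes\cA^J)^{U'}\ll_{p,A}[K^p:U']\dim\Xi^{U_p}.$$
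The right side equals $[K:U]\vol(U_p)\dim\Xi^{U_p}=[K:U]\int_{U_p}\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We have $|\cF(U_x)|\asymp[K:U_x]$ by Proposition \ref{p:size}. Case (i) is Theorem \ref{t:unram} with $t=1$ and $\beta^{-1}=2cA(1+A\log2A)$. Case (ii) follows from Lemma \ref{l:deep-global}, and case (iii) from Theorem \ref{t:power}.(i).

For the last assertion fix a good prime $p$. By Lemma \ref{l:deep-global} there is $b$, independent of the sequence, such that the ratio is at most $1/2$ when $x$ is large and $[K_p:U_x\cap K_p]>b$. So we may assume that $U_x$ has index at most $b$ in $\tilde U_x=K_pU_x$.

Then $M(\tilde U_x)\to\infty$. Indeed each group $K(M)\cap G^+$ has only finitely many open subgroups of index at most $b$: its factors are topologically finitely generated, and the factor at a large prime $l$ is generated by pro-$l$ subgroups. By case (i), almost all members of $\cF(\tilde U_x)$ have degree greater than $A$. This family is contained in $\cF(U_x)$ as a multi-set, and $|\cF(\tilde U_x)|\gg|\cF(U_x)|/b$ by Proposition \ref{p:size}.
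\end{proof}

\subsection{Concluding remarks}\label{sub:conclusion}

One would like an affirmative answer to Question \ref{q:power} for all congruence subgroups of a simply connected group. We fall short of this in two ways.

First, parabolic subgroups are excluded from Theorem \ref{t:power}. At Iwahori level $p$ the Steinberg representation accounts for almost all of the family when $p$ is large, and it is defined over $\Q$. So the field $\Q(\pi_p)$ cannot yield a saving. For $GL_2$ this case is Serre's second question. For a general $G$ we do not even know that the density is zero along the Iwahori levels $2,\ 2\cdot3,\ 2\cdot3\cdot5,\dots$, where Theorem \ref{t:all} gives only the bound $1-\kappa$.

Second, for an arbitrary subgroup, Theorem \ref{t:power}.(i) gains nothing from a prime $p$ with $K_p(p)\not\subset U$. Extending it to such primes would presumably require using the other points of the Bruhat--Tits building.

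\end{document}
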